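\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\newcommand{\bA}{{\bf A}}

\title[The adjugate and integral formulas]{The adjugate and integral formulas for generalized extrinsic curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt

\begin{abstract}
We give a short proof of the integral formulas of Andrzejewski, Koz\l owski and Niedzia\l omski for an arbitrary distribution on a closed Riemannian manifold. The generalized Newton transformations are the coefficients of one adjugate, and the integral formulas are the coefficients of one divergence identity involving a single normal vector field.
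\end{abstract}

\maketitle

\section{Introduction}

Much of the extrinsic geometry of a foliation or a distribution is recorded by the symmetric functions $\sigma_r$ of its shape operators. These functions are usually studied one degree at a time, by means of the Newton transformations $T_r$ and the identities linking consecutive degrees \cite{Rei}. On a closed manifold such calculations lead to integral formulas, which restrict the geometry that a distribution can have.

The subject goes back to Reeb \cite{Ree}, who showed that the mean curvature of a codimension--one foliation integrates to zero. The integrals of the higher $\sigma_r$ on space forms were found by Brito, Langevin and Rosenberg \cite{BLR}. Andrzejewski and Walczak \cite{AW} removed the curvature assumption by taking the divergence of
\begin{equation}\label{eq:codim1}
T_r(\nabla_NN)+\sigma_{r+1}N,
\end{equation}
where $N$ is the unit normal. In higher codimension, Walczak \cite{Wal} obtained a formula of second order, and Rovenski \cite{Rov} obtained formulas of every order by averaging over unit normals (see also \cite{Rov2}).

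Andrzejewski, Koz\l owski and Niedzia\l omski \cite{AKN} considered all the shape operators of a normal frame together. To each multi--index $u$ they attached a function $\sigma_u$ and a generalized Newton transformation $T_u$, and their main result \cite[Theorem 5.2]{AKN} is an integral formula for every $\sigma_u$. Its proof uses an expansion of $T_u$ in noncommuting monomials, recurrence and trace identities for $T_u$, a componentwise formula for the derivative of one shape operator along another normal, and a divergence calculus in vector bundles over the frame bundle. We are not aware of a shorter proof in the literature.

In this article we prove the same theorem without these tools. We take one normal field $\xi$, of arbitrary length, with shape operator $A$, and consider
\begin{equation}\label{eq:Yintro}
Y(\xi)=\adj(1+A)(\nabla_\xi\xi)^{\top}+\det(1+A)\,\xi,
\end{equation}
where $\adj$ is the adjugate. Its divergence takes a few lines to compute, since the only algebra needed is Cramer's rule and the derivative of a determinant. Multi--indices enter the geometry only at the last step, when we put $\xi=\sum_\alpha t_\alpha e_\alpha$ and compare coefficients.

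Several ingredients are borrowed. The plan of averaging a vector field and applying the divergence theorem is that of \cite{Rov,AKN}, and \eqref{eq:Yintro} is the generating function of the sections $Y_u$ of \cite{AKN}, which extend \eqref{eq:codim1}. Lemma \ref{lem:Riccati} is the Riccati--type equation used in \cite{AW,Rov,AKN}, which we derive directly from the definition of curvature. For one endomorphism, the link between the Newton transformations and the adjugate is classical \cite[Chapter IV]{Gan}, and \cite{Gri} is a recent account. Determinants serve as generating functions for curvatures in \cite{BLR,RW}. Our contribution is to carry out the whole argument with the determinant and the adjugate left unexpanded.

Section 2 identifies $T_u$ with a coefficient of the adjugate. Section 3 contains the geometric definitions and the curvature identity, and Section 4 contains the integral formula (Theorem \ref{thm:main}). No result of the papers above is assumed. In Section 5 we note two consequences of the method, one being that the formulas with the same $|u|$ are all multiples of a single one.

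All objects are smooth. The distribution has dimension $p$ and codimension $q$, and the indices run over
\begin{equation*}
i=1,\ldots,p;\qquad \alpha,\beta,\gamma=1,\ldots,q.
\end{equation*}

\section{Generalized Newton transformation and the adjugate}

Let $L$ be an endomorphism of a $p$--dimensional real vector space. Its adjugate $\adj L$ is represented by the transposed matrix of cofactors. Laplace expansion gives Cramer's rule and, for a curve $L(\tau)$, Jacobi's formula:
\begin{equation}\label{eq:CJ}
(\adj L)L=(\det L)1,\qquad (\det L)'=\tr(L'\adj L).
\end{equation}
Neither requires $L$ to be invertible.

We recall the definitions of \cite{AKN}. For a system of endomorphisms $\bA=(A_1,\ldots,A_q)$, a vector $t\in\mathbb R^q$ and a multi--index $u$ of nonnegative integers, write
\begin{equation*}
t\bA=\sum_\alpha t_\alpha A_\alpha,\qquad t^u=t_1^{u_1}\cdots t_q^{u_q},\qquad |u|=u_1+\ldots+u_q.
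\end{equation*}
Let $\alpha_\flat(u)$ be $u$ with its $\alpha$--th entry lowered by one. A quantity whose multi--index has a negative entry is zero. The functions $\sigma_u=\sigma_u(\bA)$ are defined by
\begin{equation*}
\det(1+t\bA)=\sum_u\sigma_ut^u.
\end{equation*}
A family of endomorphisms $(T_u)$ is a {\it generalized Newton transformation} of $\bA$ if, for all $u$ and all curves $\bA(\tau)$ with $\bA(0)=\bA$,
\begin{equation}\label{eq:GNT}
\frac{d}{d\tau}\sigma_u(\bA(\tau))_{\tau=0}=\sum_\alpha\tr\big(A_\alpha'(0)\,T_{\alpha_\flat(u)}\big).
\end{equation}

\begin{proposition}\label{prop:adj}
Every system $\bA$ has exactly one generalized Newton transformation. It satisfies
\begin{equation}\label{eq:gen}
\adj(1+t\bA)=\sum_uT_ut^u,\qquad
\tr\big(t\bA\,\adj(1+t\bA)\big)=\sum_u|u|\sigma_ut^u.
\end{equation}
\end{proposition}

\begin{proof}
Define $T_u$ by the first equality. Then \eqref{eq:GNT} is the coefficient of $t^u$ in Jacobi's formula for $L=1+t\bA(\tau)$. The curve $\bA(\tau)=(1+\tau)\bA$ gives the second equality. For uniqueness, apply \eqref{eq:GNT} to the index $u+(1,0,\ldots,0)$ and the curve $(A_1+\tau B,A_2,\ldots,A_q)$. This determines $\tr(BT_u)$ for every $B$, and hence $T_u$.
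\end{proof}

\begin{rmk}
Although we shall not need them, the main algebraic results of \cite{AKN} can be read off from \eqref{eq:gen}. The adjugate has degree at most $p-1$ in $t$, so $T_u=0$ for $|u|\geq p$. Cramer's rule gives $T_u=\sigma_u1-\sum_\alpha T_{\alpha_\flat(u)}A_\alpha$. Finally, multiplying the geometric series for $(1+t\bA)^{-1}$ by $\det(1+t\bA)$ gives the explicit formula of \cite[Theorem 2.1]{AKN},
\begin{equation*}
T_u=\sum_{s=0}^{|u|}(-1)^s\sum_{\alpha_1,\ldots,\alpha_s}\sigma_{(\alpha_1)_\flat\ldots(\alpha_s)_\flat(u)}A_{\alpha_1}\cdots A_{\alpha_s}.
\end{equation*}
\end{rmk}

\section{Extrinsic curvatures of a distribution}

Let $D$ be a distribution on a Riemannian manifold $(M,g)$. Neither $D$ nor $D^{\bot}$ is assumed integrable. The superscripts $\top$ and $\bot$ denote components in $D$ and $D^{\bot}$. The Levi--Civita connection $\nabla$ has curvature $R(X,W)=[\nabla_X,\nabla_W]-\nabla_{[X,W]}$ and induces connections $\nabla^{\top}$ and $\nabla^{\bot}$ in the two bundles. We write $(f_i)$ and $(e_\alpha)$ for orthonormal frames of $D$ and $D^{\bot}$.

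For a section $\xi$ of $D^{\bot}$, the expression $(\nabla_W\xi)^{\top}$ is tensorial in both $W$ and $\xi$. In particular, the {\it shape operator} and the {\it mean curvature vector} of $D^{\bot}$,
\begin{equation*}
A_\xi X=-(\nabla_X\xi)^{\top}\quad(X\in D),\qquad
H_{D^{\bot}}=\sum_\gamma(\nabla_{e_\gamma}e_\gamma)^{\top},
\end{equation*}
are defined pointwise. For a field $S$ of endomorphisms of $D$, let $S^{\ast}$ be its adjoint and put $\Div^{\top}S=\sum_i(\nabla^{\top}_{f_i}S)f_i$.

Let $\pi:P\to M$ be the bundle of orthonormal frames of $D^{\bot}$, with group $G=O(q)$. If $D^{\bot}$ is oriented, we may instead take oriented frames and $G=SO(q)$. A frame $e\in P_x$ determines the system $\bA=(A_{e_1},\ldots,A_{e_q})$, hence $\sigma_u$ and $T_u$. It also determines the endomorphisms $R_{\alpha,\beta}X=(R(X,e_\alpha)e_\beta)^{\top}$ of $D_x$. For a function $F$ on $P$ put
\begin{equation*}
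\widehat F(x)=\int_GF(ea)\,da\quad(e\in P_x),\qquad \int_PF=\int_M\widehat F,
\end{equation*}
where $da$ is a Haar measure, whose normalization plays no role. By invariance of $da$, the value $\widehat F(x)$ does not depend on $e$. For closed $M$, the {\it total extrinsic curvatures} are $\sigma_u^M=\int_P\sigma_u$.

We call a local section of $D^{\bot}$ or of $P$ {\it parallel at} $x$ if its $\nabla^{\bot}$--derivative vanishes at $x$. Parallel transport along the geodesics issuing from $x$ extends any $e\in P_x$ to such a section $\tilde e$.

The statement in \cite{AKN} involves the horizontal divergence $\Div_{E'}S=\sum_i(\nabla^{E'}_{f_i^h}S)f_i$ of an endomorphism $S$ of the pull--back bundle $E'=\pi^{-1}D$, where $f_i^h$ is the horizontal lift of $f_i$. The section $\tilde e$ pulls $(E',\nabla^{E'})$ back to $(D,\nabla^{\top})$, and $\tilde e_{\ast}f_i=f_i^h$ at $x$. Thus this notation simply means
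\begin{equation}\label{eq:divE}
(\Div_{E'}S)(e)=\Div^{\top}(S\circ\tilde e)(x),
\end{equation}
and the reader may take \eqref{eq:divE} as the definition.

Given a local section $\xi$ of $D^{\bot}$, put $A=A_\xi$, $Z=(\nabla_\xi\xi)^{\top}$ and, for $X\in D$,
\begin{equation*}
R_\xi X=(R(X,\xi)\xi)^{\top},\qquad
Q_\xi X=\sum_\gamma g(X,\nabla_\xi e_\gamma)(\nabla_{e_\gamma}\xi)^{\top}.
\end{equation*}

\begin{lemma}\label{lem:Riccati}
If $\xi$ is parallel at $x$, then, as endomorphisms of $D_x$,
\begin{equation*}
\nabla^{\top}_\xi A+\nabla^{\top}Z=A^2+R_\xi+Q_\xi.
\end{equation*}
\end{lemma}

\begin{proof}
Write $hW=(\nabla_W\xi)^{\top}$, so that $h\xi=Z$ and $h=-A$ on $D$. For any vector field $W$, the normal field $\nabla_W\xi-hW$ vanishes at $x$. By tensoriality, its covariant derivatives at $x$ have no component in $D$. So for a section $X$ of $D$ the definition of curvature gives, at $x$,
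\begin{equation*}
R_\xi X=\nabla^{\top}_XZ+\nabla^{\top}_\xi(AX)-h[X,\xi].
\end{equation*}
At the same point,
\begin{equation*}
[X,\xi]=\nabla_X\xi-\nabla_\xi X=-AX-\nabla^{\top}_\xi X+\sum_\gamma g(X,\nabla_\xi e_\gamma)e_\gamma.
\end{equation*}
Hence $h[X,\xi]=A^2X+A\nabla^{\top}_\xi X+Q_\xi X$, and the lemma follows.
\end{proof}

\section{Integral formulas}

With $\xi$, $A$ and $Z$ as above, put
\begin{equation*}
\Delta=\det(1+A),\qquad C=\adj(1+A),\qquad Y(\xi)=CZ+\Delta\xi.
\end{equation*}
The value of $Y(\xi)$ at a point depends only on the value of $\xi$ at that point.

\begin{lemma}\label{lem:div}
If $\xi$ is parallel at $x$, then at $x$
\begin{equation*}
\Div Y(\xi)=-\tr(AC)+\tr(R_\xi C)+g(\Div^{\top}C^{\ast},Z)-g(H_{D^{\bot}},CZ)+\tr(Q_\xi C).
\end{equation*}
\end{lemma}

\begin{proof}
At $x$ we have $\Div\xi=-\tr A$, so Jacobi's formula gives
\begin{equation*}
\Div(\Delta\xi)=\tr(C\,\nabla^{\top}_\xi A)-\Delta\tr A.
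\end{equation*}
Since $CZ$ lies in $D$, we have $\sum_\gamma g(\nabla_{e_\gamma}(CZ),e_\gamma)=-g(H_{D^{\bot}},CZ)$. Using the Leibniz rule in the directions $f_i$, we get
\begin{equation*}
\Div(CZ)=\tr(C\,\nabla^{\top}Z)+g(\Div^{\top}C^{\ast},Z)-g(H_{D^{\bot}},CZ).
\end{equation*}
Add the two equalities and apply Lemma \ref{lem:Riccati}. It remains to note that, by Cramer's rule, $CA^2-\Delta A=CA^2-C(1+A)A=-CA$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{AKN}}]\label{thm:main}
Let $D$ be a distribution on a closed Riemannian manifold $M$. For every multi--index $u$,
\begin{equation}\label{eq:main}
\begin{split}
|u|\sigma^M_u=\sum_{\alpha,\beta}\int_P\Big(&\tr(R_{\alpha,\beta}T_{\beta_\flat\alpha_\flat(u)})
+g\big(\Div_{E'}T^{\ast}_{\beta_\flat\alpha_\flat(u)},(\nabla_{e_\alpha}e_\beta)^{\top}\big)\\
&-g\big(H_{D^{\bot}},T_{\beta_\flat\alpha_\flat(u)}(\nabla_{e_\alpha}e_\beta)^{\top}\big)\\
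&+\sum_\gamma g\big(T^{\ast}_{\beta_\flat\alpha_\flat(u)}(\nabla_{e_\alpha}e_\gamma)^{\top},(\nabla_{e_\gamma}e_\beta)^{\top}\big)\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\in\mathbb R^q$ and write $\xi_e=\sum_\alpha t_\alpha e_\alpha$ for a frame $e$. The average
\begin{equation*}
\widehat Y=\int_GY(\xi_{\tilde ea})\,da
\end{equation*}
is the same for every local section $\tilde e$ of $P$, so it is a smooth vector field on all of $M$. To find its divergence at $x$, choose $\tilde e$ parallel at $x$. For each constant $a\in G$, the frame $\tilde ea$ and the field $\xi_{\tilde ea}$ are then parallel at $x$ too. We may therefore differentiate under the integral sign and apply Lemma \ref{lem:div}. Since $\int_M\Div\widehat Y=0$, we obtain, in view of \eqref{eq:divE},
\begin{equation}\label{eq:master}
\int_P\tr(AC)=\int_P\Big(\tr(R_\xi C)+g(\Div_{E'}C^{\ast},Z)-g(H_{D^{\bot}},CZ)+\tr(Q_\xi C)\Big),
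\end{equation}
where $\xi=\xi_e$ at the point $e\in P$.

Both sides are polynomials in $t$. As $A=t\bA$, Proposition \ref{prop:adj} gives $C=\sum_uT_ut^u$ and $\tr(AC)=\sum_u|u|\sigma_ut^u$. By bilinearity,
\begin{gather*}
R_\xi=\sum_{\alpha,\beta}t_\alpha t_\beta R_{\alpha,\beta},\qquad
Z=\sum_{\alpha,\beta}t_\alpha t_\beta(\nabla_{e_\alpha}e_\beta)^{\top},\\
\tr(Q_\xi C)=\sum_{\alpha,\beta,\gamma}t_\alpha t_\beta\,g\big(C^{\ast}(\nabla_{e_\alpha}e_\gamma)^{\top},(\nabla_{e_\gamma}e_\beta)^{\top}\big).
\end{gather*}
The coefficient of $t^u$ in $t_\alpha t_\beta C$ is $T_{\beta_\flat\alpha_\flat(u)}$. Hence the coefficient of $t^u$ in \eqref{eq:master} is \eqref{eq:main}.
\end{proof}

\section{Consequences and special cases}

\subsection{Dependence on the multi--index}

Reflections and permutations of a frame give some relations among the functions $\widehat{\sigma_u}$; see \cite[Remark 4.2]{AKN} and \cite{Nie}. In the generating function we can use the whole group $G$, as Weyl did in his computation of the volume of tubes \cite{Wey}. Write $v!=v_1!\cdots v_q!$.

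\begin{cor}\label{cor:prop}
Assume $q\geq2$ or $G=O(1)$. Then $\widehat{\sigma_u}=0$ if some entry of $u$ is odd, and
\begin{equation*}
\widehat{\sigma_{2v}}=\frac{|v|!}{v!}\,\widehat{\sigma_{(2|v|,0,\ldots,0)}}.
\end{equation*}
The same relations hold for the fiber integral of each of the four terms on the right of \eqref{eq:main}, summed over $\alpha$ and $\beta$.
\end{cor}

\begin{proof}
Let $\phi(e,t)$ be $\Delta$ or one of the four terms on the right of \eqref{eq:master}. Since $\sum_\alpha t_\alpha(ea)_\alpha=\sum_\alpha(at)_\alpha e_\alpha$, we have $\phi(ea,t)=\phi(e,at)$ for $a\in G$. So the fiber integral of $\phi$ is a $G$--invariant polynomial in $t$. The group $G$ is transitive on spheres, so this polynomial has the form $\sum_mc_m|t|^{2m}$. Now expand $|t|^{2m}=\sum_{|v|=m}\frac{m!}{v!}t^{2v}$.
\end{proof}

Thus every formula \eqref{eq:main} is a multiple of the one with index $(|u|,0,\ldots,0)$. That is the case of one shape operator, which is compared with Rovenski's formula \cite{Rov} in \cite[Section 6.4]{AKN}.

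\subsection{Totally geodesic normal bundle in constant curvature}

Here \eqref{eq:master} becomes an ordinary differential equation. Solving it puts in closed form the recurrence of \cite[Section 6.2]{AKN}, which is used there to recover the formula of Brito and Naveira \cite{BN}.

\begin{cor}
Let $M$ be closed and of constant sectional curvature $\kappa$, and let $D^{\bot}$ be integrable and totally geodesic. Then, for small $t$,
\begin{equation*}
\sum_u\sigma_u^Mt^u=(1+\kappa|t|^2)^{p/2}\int_P1.
\end{equation*}
\end{cor}

\begin{proof}
We have $Z=0$, $Q_\xi=0$ and $R_\xi=\kappa|t|^2\,1$, and Cramer's rule gives $\tr C=p\Delta-\tr(AC)$. Fix a unit vector $\theta\in\mathbb R^q$ and let $F(s)=\int_P\Delta$ at $t=s\theta$. By \eqref{eq:gen}, $\int_P\tr(AC)=sF'$. So \eqref{eq:master} reads $sF'=\kappa s^2(pF-sF')$, that is, $(1+\kappa s^2)F'=p\kappa sF$. Since $F(0)=\int_P1$, the claim follows.
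\end{proof}

\end{document}
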